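\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\KK}{\mathbb K}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\tw}{\tilde w}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\AH}{AH}

\begin{document}

\title[Vanishing Toeplitz Determinants]
{Bi-orthogonal Polynomials on the Unit Circle, Semi-classical Weights and Vanishing Toeplitz Determinants}
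\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Laguerre-Freud and Schlesinger equations for bi-orthogonal polynomials on the unit circle with a semi-classical weight are known on the assumption that no Toeplitz determinant vanishes. We remove this assumption and study how often it fails. For a non-resonant regular weight with $m$ finite singularities and non-integer exponents, at most $m-2$ consecutive determinants vanish, the recurrences continue in closed form across each gap, and the determinants have a universal normal form under deformation. The main result is a theorem of Skolem-Mahler-Lech type, for regular and irregular weights. Under an explicit condition on the singularity data, true on a dense open set in the regular case, the degrees at which the determinant vanishes form a finite set together with finitely many residue classes, whatever the contour. There are no residue classes unless one of finitely many explicit numbers is a root of unity. For generic exponents at most $m-2$ determinants vanish altogether, and this is optimal. The proofs use a non-archimedean saddle point expansion.
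\end{abstract}

\maketitle

\section{Introduction}

The average over the unitary group $U(n)$ of a product $\prod_l w(\zeta_l)$, taken over the eigenvalues $\zeta_l$, is the Toeplitz determinant
\begin{equation}
 I_n[w]=\det[w_{a-b}]_{0\le a,b<n},\qquad
 w_k=\int_{\TT}\frac{d\zeta}{2\pi i\zeta}\,w(\zeta)\zeta^{-k},\qquad I_0=1 .
\end{equation}
Gap probabilities and moments of characteristic polynomials of random matrices, and the diagonal correlations of the Ising model, are averages of this kind in which $w$ may be complex and has a rational logarithmic derivative. Such weights are called semi-classical. The regular ones are
\begin{equation}\label{reg}
 w(z)=\prod_{j=1}^m(z-z_j)^{\rho_j},\qquad z_1=0 .
\end{equation}
Each arc of $\TT$ between singular points may carry its own constant factor, and $\TT$ may be replaced by a linear combination of other contours.

Forrester and Witte \cite{FW} showed that the bi-orthogonal polynomials of \eqref{reg} solve a $2\times2$ Fuchsian system, whose coefficients obey Laguerre-Freud equations in $n$ and Schlesinger equations in the $z_j$. Bertola and Gekhtman \cite{BG} treated irregular weights, and Witte \cite{Wi} identified the recurrences with the discrete Garnier system. This theory assumes that $I_n\ne0$ for all $n$, which is the condition for the polynomials to exist. For a complex weight the condition can fail, and the recurrences then stop. We call $n$ \emph{normal} if $I_n\neq0$ and \emph{exceptional} otherwise. We write $\cE(w)$ for the set of exceptional degrees, and call a maximal run of them a \emph{gap}. Our aim is to carry the theory across the gaps and to find how many gaps there can be.

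Several earlier works bear on this. For arbitrary moments, gaps are crossed by look-ahead recurrences \cite{GH}. For semi-classical Hankel determinants, the maximally degenerate orthogonal polynomials were studied by Bertola, Chavez-Heredia and Grava \cite{BCG}. For irreducible monodromy, Bolibruch bounded the order of the poles of rank two Schlesinger systems (see \cite{Go}) and Heu \cite{He} proved a transversality theorem for the loci where the bundle jumps; the monodromy in our problem is reducible. Much less is known about the set $\cE(w)$ as a whole. The asymptotics of Deift, Its and Krasovsky \cite{DIK} show that it is finite when the singularities lie on $\TT$ and one Fisher-Hartwig representation dominates. When several representations compete the leading term oscillates and does not exclude zeros. The closest result is Zannier's theorem \cite{Za} that the Hankel determinants of the square root of a polynomial vanish in an eventually periodic pattern, which rests on the group law of a generalised Jacobian. For linear recurrences with polynomial coefficients the analogous question is Rubel's problem; see \cite{BBY} for a partial solution. Its Legendre case was settled recently by Kadets and Mangoubi \cite{KM}, by $2$-adic interpolation in the degree, and in a stronger form by Deng \cite{De}.

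To describe our results, suppose that $w$ is regular and that none of $\rho_1,\dots,\rho_m,\sum\rho_j$ is an integer. Theorem \ref{thm:gap} gives a closed recurrence from each normal degree to the next, with no assumption on the determinants. It shows that a gap has at most $m-2$ elements. Theorem \ref{thm:nf} shows that, near a gap of length $g$ following the normal degree $n$,
\[
 I_{n+l}=(\text{non-vanishing factor})\times\det[\tw_{a-b}]_{0\le a,b<l},
\]
where the $g$ central entries $\tw_k$ are part of a coordinate system on the deformation space. Hence $I_n$ has a reduced divisor, along which the solution of the Schlesinger equations has a pole of order exactly two.

The main result is Theorem \ref{thm:main}. Let $\sigma$ be any field automorphism of $\CC$, for example complex conjugation, and suppose that
\[
 \Phi(z)=\sum_{j=1}^m\frac{\rho_j-\sigma(\rho_j)}{z-z_j}
\]
has $m-1$ distinct finite zeros $\zeta_i$. For fixed $z_j$ this holds on a dense open set of exponents. Then, for every choice of contour, \emph{$\cE(w)$ is the union of a finite set and finitely many residue classes}. If in addition, for each set $J$ of indices, no quotient of two of the numbers
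\[
 \frac{1}{\Phi'(\zeta_i)\,\zeta_i^{|J|}}\prod_{j\in J\setminus\{i\}}(\zeta_i-\zeta_j)^2,\qquad i\in J,
\]
is a root of unity, then \emph{$\cE(w)$ is finite}. The theorem also covers irregular weights, and for the Painlev\'e III weight $z^{\rho}e^{t(z+1/z)}$ its first part needs no hypothesis at all. Finally, Theorem \ref{thm:count} gives the optimal bound
\[
 |\cE(w)|\le m-2
\]
for every contour, when the exponents are algebraically independent over $\QQ(z_2,\dots,z_m)$. We do not prove periodicity for all values of the exponents. That statement would contain a case of Rubel's problem (Remark \ref{rem:open}).

The method is to move the problem to a non-archimedean field. There every weight is an exact sum of perturbed Gaussian functionals, and $I_n$ is a convergent sum over the ways of distributing $n$ eigenvalues among them. The shape of this sum comes from the theory of multi-cut matrix models \cite{BDE}, and the use of $p$-adic interpolation goes back to Skolem, Mahler and Lech \cite{Le}. The function $\Phi$ reflects the $p$-curvature of the equation satisfied by $w$; see \cite{TV} for $p$-curvature and integral representations.

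In Section 2 we derive the recurrences across gaps, and in Section 3 we treat deformations. Section 4 contains the saddle point expansion, and Section 5 applies it to $\cE(w)$.

\section{Bi-orthogonal Polynomials at Exceptional Degrees and Laguerre-Freud Equations}

We treat all contours at once by working with the moments. Throughout, $\NN=\{0,1,2,\dots\}$.

\begin{definition}
Let $Q=\sum q_iz^i$ be a monic polynomial and $2V=\sum v_iz^i$ a polynomial, with $(q_0,v_0)\ne(0,0)$. Put $W=zQ$ and $d=\max(\deg Q,\deg V)$, and assume $d\geq1$. A \emph{semi-classical weight} of type $(W,V)$ is a non-zero formal series $w=\sum_{k\in\ZZ}w_kz^k$ with $Ww'=2Vw$. Let $z_1=0,z_2,\dots,z_m$ be the distinct zeros of $W$, and let $\rho_j$ be the residue of $2V/W$ at $z_j$. The type is \emph{regular} if $W$ has simple zeros and $\deg V<\deg W$, in which case $d=m-1$.
\end{definition}

In terms of the functional $\cL(z^{-k})=w_k$ the condition reads
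\begin{equation}\label{pearson}
 \cL\big(z(Qf)'+2Vf\big)=0\qquad\text{for all } f\in\CC[z,z^{-1}].
\end{equation}
It therefore holds for the moments of \eqref{reg} on any contour for which integration by parts leaves no boundary terms. It is equivalent to the recurrence $\sum_{i=0}^d[(k+i)q_i+v_i]w_{-k-i}=0$, and we denote the space of solutions by $\cM$.

The type is \emph{non-resonant} if $kq_0+v_0\neq0$ and $kq_d+v_d\ne0$ for all $k\in\ZZ$. Then $\dim\cM=d$. In the regular case non-resonance means that $\rho_1$ and $\sum\rho_j$ are not integers. In general let $n_*\ge0$ be the least integer such that
\[
 (kq_0-v_0)(kq_d+v_d)\neq0\qquad\text{for all integers } k>n_* .
\]
Thus $n_*=0$ for non-resonant types. We say that $w$ has \emph{finite rank} if $Pw=0$ for some polynomial $P\neq0$. In that case $I_n=0$ for all $n>\deg P$.

Write $w=F^0-F^\infty$, where $F^0=\sum_{k\ge0}w_kz^k$ and $F^\infty=-\sum_{k<0}w_kz^k$. The series $WF'-2VF$ is the same for $F=F^0$ and $F=F^\infty$, so it is a polynomial $U$. A bullet will stand for either superscript, and $[\,\cdot\,]_{<k}$, $[\,\cdot\,]_{\ge k}$ for the parts of a series of degree less than $k$ and at least $k$. The next proposition is a formal version of the Riemann-Hilbert problem of \cite{BDJ} and of the spectral equation of \cite{FW,BG}. In this normalisation only $I_n\neq0$ is needed.

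\begin{proposition}\label{prop:rh}
Let $n$ be normal. There is a unique polynomial matrix $R_n$ such that the matrices
\[
 Y_n^\bullet=R_n\begin{pmatrix}1&F^\bullet\\0&1\end{pmatrix}
 =\begin{pmatrix}\phi_n&\epsilon_n^\bullet\\ \psi_n&\chi_n^\bullet\end{pmatrix}
\]
have the form
\begin{equation}\label{rh}
 Y_n^0=G^0\diag(1,z^n),\qquad Y_n^\infty=G^\infty\diag(z^n,1),
\end{equation}
with $G^0$ a power series in $z$ and $G^\infty=\mathbb I+O(z^{-1})$. Moreover $\det R_n=z^n$, and
\begin{equation}\label{lax}
 (Y_n^\bullet)'=A_nY_n^\bullet+Y_n^\bullet\diag(0,2V/W),\qquad
 A_n=\frac1W\begin{pmatrix}\alpha&\Theta\\ \gamma&\delta\end{pmatrix},
\end{equation}
where $\alpha,\Theta,\gamma,\delta$ are polynomials of degree at most $d$.
\end{proposition}

\begin{proof}
Take $R_0=\mathbb I$. For $n\ge1$, since $I_n\ne0$, there are a monic $\phi_n$ of degree $n$ and a $\psi_n$ of degree less than $n$ such that the coefficients of $z^0,\dots,z^{n-1}$ vanish in both $\phi_nw$ and $1+\psi_nw$. Give $R_n$ the rows $(\phi_n,-[\phi_nF^\infty]_{\ge0})$ and $(\psi_n,1-[\psi_nF^\infty]_{\ge0})$. Then \eqref{rh} holds.

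By \eqref{rh} the polynomial $\det R_n$ is $O(z^n)$ at $0$ and $z^n(1+O(z^{-1}))$ at $\infty$, so it equals $z^n$. The quotient of two solutions is a Laurent polynomial, regular at $0$ and equal to $\mathbb I$ at $\infty$. This gives uniqueness.

Equation \eqref{lax} holds with $WA_n=\big(WR_n'+R_n\left(\begin{smallmatrix}0&U\\0&-2V\end{smallmatrix}\right)\big)R_n^{-1}$, which is a Laurent polynomial. By \eqref{rh},
\begin{equation}\label{local}
\begin{split}
 WA_n&=\big(W(G^0)'+G^0\diag(0,nQ-2V)\big)(G^0)^{-1}\\
 &=\big(W(G^\infty)'+G^\infty\diag(nQ,-2V)\big)(G^\infty)^{-1}.
\end{split}
\end{equation}
Hence $WA_n$ is a polynomial, equal to $\diag(nQ,-2V)+O(z^{d-1})$.
\end{proof}

Here $\phi_n$ is the monic bi-orthogonal polynomial. Let $\mathbf h_n=(h_n,h_n^*)^T\neq0$ be the second column of $G^0(0)$, and put $f^\bullet=\epsilon_n^\bullet/\chi_n^\bullet$. We define the \emph{associated moments} $\tw_k$ at degree $n$ by
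\[
 f^\infty=-\sum_{k<0}\tw_kz^k,\qquad f^0=\sum_{k\ge0}\tw_kz^k,
\]
the second formula applying when $h_n^*\ne0$.

\begin{lemma}\label{lem:ass}
Let $n$ be normal.
\begin{enumerate}
\item $I_{n+1}=h_nI_n$. If $h_n^*\ne0$, then for all $l\ge0$
\begin{equation}\label{strip}
 I_{n+l}=I_n\,(h_n^*)^l\det[\tw_{a-b}]_{0\le a,b<l}.
\end{equation}
\item The ratios $f^\bullet$ solve the Riccati equation
\begin{equation}\label{ric}
 Wf'=\Theta+(\alpha-\delta)f-\gamma f^2 .
\end{equation}
If $n\ge n_*$, then $f^\infty$ and the ratio $\epsilon_n^0:\chi_n^0$ are the only formal solutions with the values $0$ at $\infty$ and $h_n:h_n^*$ at $0$, respectively. Their coefficients are obtained from $A_n$ and $\mathbf h_n$ by rational operations.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The column of the Toeplitz matrix with index $b$ lists coefficients of $z^bw$. We may replace $z^{n+b}$ by any monic polynomial of the same degree. The choice $\phi_n$ gives $I_{n+1}=h_nI_n$. For \eqref{strip} take $P_b=z^b\phi_n-[z^bf^\infty]_{\ge0}\psi_n$. Then
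\[
 P_bw=\chi_n^0\sum_{a\ge0}\tw_{a-b}z^a-\chi_n^\infty[z^bf^\infty]_{<0}.
\]
The last term has only negative powers, and $\chi_n^0=h_n^*z^n(1+O(z))$. So the matrix becomes block triangular. One diagonal block has determinant $I_n$. The other is $[\tw_{a-b}]$ multiplied by a triangular matrix with diagonal entries $h_n^*$.

(2) Equation \eqref{ric} follows from the second column of \eqref{lax}. In its coefficient of $z^{d-k}$, the unknown $\tw_{-k}$ occurs with the factor $(n+k)q_d+v_d$, and the other terms involve only $\tw_{-1},\dots,\tw_{1-k}$. At the origin, make a constant change of basis so that $\mathbf h_n$ is the second basis vector. By \eqref{local} we then have $\alpha(0)=\Theta(0)=0$ and $\delta(0)=nq_0-v_0$, while $f=O(z)$. The $k$-th Taylor coefficient of $f$ first occurs with the factor $(n+k)q_0-v_0$. For $n\ge n_*$ and $k\ge1$ neither factor vanishes.
\end{proof}

We can now give Laguerre-Freud equations which do not break down.

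\begin{theorem}\label{thm:gap}
Let $w$ have infinite rank and let $n\ge n_*$ be normal. There is a next normal degree $n'$, and $n'\le n+d$. More precisely:
\begin{enumerate}
\item If $h_n\ne0$, then $n'=n+1$. In this case put
\[
 K_n=\begin{pmatrix}z+\eta\tw_{-1}&\tw_{-1}\\ \eta&1\end{pmatrix},\qquad \eta=-h_n^*/h_n .
\]
\item If $h_n=0$, then $\Theta\neq0$, the integers $\mu=d-\deg\Theta$ and $\nu=\operatorname{ord}_0\Theta$ are positive, and
\[
 n'=n+\mu+\nu,\qquad I_{n'}=(-1)^{\mu\nu}(h_n^*)^{\mu+\nu}\,\tw_{-\mu}^{\,\nu}\,\tw_\nu^{\,\mu}\,I_n .
\]
In this case put
\[
 K_n=\begin{pmatrix}P&\tw_{-\mu}z^\nu\\ -z^\mu/\tw_{-\mu}&0\end{pmatrix},\qquad
 P=-\tw_{-\mu}\Big(\big[z^\nu/f^0\big]_{<\mu}+\big[z^\nu/f^\infty\big]_{\ge\mu}\Big).
\]
\end{enumerate}
In both cases $R_{n'}=K_nR_n$, and
\begin{equation}\label{LF}
 A_{n'}=(K_n'+K_nA_n)K_n^{-1},\qquad
 \mathbf h_{n'}=\Big[z^{-n'}K_n\begin{pmatrix}\epsilon_n^0\\ \chi_n^0\end{pmatrix}\Big]_{z=0}.
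\end{equation}
These formulae determine $(n',A_{n'},\mathbf h_{n'},I_{n'})$ from $(n,A_n,\mathbf h_n,I_n)$ by rational operations.
\end{theorem}

\begin{proof}
In case (1), $n+1$ is normal by Lemma \ref{lem:ass}. The identities $K_n(0)\mathbf h_n=0$ and $f^\infty=-\tw_{-1}z^{-1}+O(z^{-2})$ show that $K_nY_n^\bullet$ satisfies \eqref{rh} at degree $n+1$.

In case (2) we have $h_n^*\neq0$ and $f^0=O(z)$. If $\Theta=0$, the uniqueness in Lemma \ref{lem:ass} gives $f^0=f^\infty=0$. Then $\phi_nw=\epsilon_n^0-\epsilon_n^\infty=0$, contrary to hypothesis. So $\Theta\ne0$, and by \eqref{ric} neither $f^0$ nor $f^\infty$ is zero. Let $\tw_{-\mu}$ and $\tw_\nu$ be the non-zero associated moments nearest to the index $0$ on either side. By \eqref{ric} the lowest and highest terms of $\Theta$ are
\[
 \big((n+\nu)q_0-v_0\big)\tw_\nu z^\nu\qquad\text{and}\qquad\big((n+\mu)q_d+v_d\big)\tw_{-\mu}z^{d-\mu}.
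\]
This identifies $\mu$ and $\nu$ with the integers in the statement, and gives $\mu+\nu\le d$.

For $0<l<\mu+\nu$ the column $b=\min(\mu,l)-1$ of the matrix in \eqref{strip} is zero. For $l=\mu+\nu$ the upper left $\nu\times\mu$ block is zero, and the two off-diagonal blocks are triangular with diagonal entries $\tw_{-\mu}$ and $\tw_\nu$. This gives $n'$ and $I_{n'}$. The polynomial $P$ is monic of degree $\mu+\nu$, and
\begin{gather*}
 Pf^0+\tw_{-\mu}z^\nu=O(z^{\mu+\nu}),\qquad z^\mu f^0=O(z^{\mu+\nu}),\\
 Pf^\infty+\tw_{-\mu}z^\nu=O(z^{-1}),\qquad -z^\mu f^\infty/\tw_{-\mu}=1+O(z^{-1}).
\end{gather*}
Hence $K_nY_n^\bullet$ satisfies \eqref{rh} at degree $n'$.

In both cases uniqueness gives $R_{n'}=K_nR_n$, and \eqref{LF} follows. The formula for $\mathbf h_{n'}$ depends only on $\mathbf h_n$ and the ratio $\epsilon_n^0:\chi_n^0$. So the last assertion follows from Lemma \ref{lem:ass}.
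\end{proof}

The degree count for $\Theta$ is the argument of Laguerre used in \cite{FW}; for its Hankel counterpart compare \cite{BCG}.

\begin{corollary}\label{cor:sharp}
Fix a regular non-resonant type in which no $\rho_j$ is a negative integer. For every weight, each gap has at most $m-2$ elements. Any $m-2$ prescribed positive degrees are exceptional for some weight.
\end{corollary}

\begin{proof}
If $w$ has finite rank, then $F^0$ and $F^\infty$ are expansions of one non-zero rational function vanishing at $\infty$. It has a pole, and $WF'=2VF+U$ forces this to be a point $z_j$, with order $-\rho_j$. So $w$ has infinite rank, and Theorem \ref{thm:gap} applies from $n=0$ on. The $I_n$ are homogeneous polynomials on the $d$-dimensional space $\cM$, so any $d-1$ of them with $n>0$ have a common non-trivial zero.
\end{proof}

\section{Regular Semi-classical Weights and Poles of the Schlesinger Equations}

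Now let the type be regular, and let the weight depend holomorphically on the distinct non-zero points $z_2,\dots,z_m$, with the exponents fixed. Write $\partial_j=\partial/\partial z_j$ for $j\geq2$. The family is \emph{isomonodromic} if
\begin{equation}\label{iso}
 \partial_jF^\bullet=-\frac{\rho_jF^\bullet+U(z_j)/W'(z_j)}{z-z_j}.
\end{equation}
This is the deformation of \cite{FW}, in which the contour moves with the singular points. Indeed the $F^\bullet$ are then expansions of $\frac1{2\pi i}\int w(\zeta)\,d\zeta/(\zeta-z)$, and \eqref{iso} follows from $\partial_jw=-\rho_jw/(z-z_j)$. Write $A_n=\sum_jA_{nj}/(z-z_j)$. We first recall the deformation equations in the present normalisation.

\begin{proposition}[\cite{FW}]\label{prop:schl}
Wherever $I_n\neq0$,
\begin{equation}\label{def}
 \partial_jY_n^\bullet=-\frac{A_{nj}Y_n^\bullet+Y_n^\bullet\diag(0,\rho_j)}{z-z_j}.
\end{equation}
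Consequently the Schlesinger equations $\partial_jA_{nk}=[A_{nj},A_{nk}]/(z_j-z_k)$ hold for $k\ne j$.
\end{proposition}

\begin{proof}
For $n=0$ this is \eqref{iso}. For general $n$ we obtain \eqref{def} with $-A_{nj}/(z-z_j)$ replaced by
$(\partial_jR_n)R_n^{-1}-R_nA_{0j}R_n^{-1}/(z-z_j)$.
By \eqref{rh} this rational matrix is regular at $0$ and vanishes at $\infty$. Its residue at $z_j$ is $-R_n(z_j)A_{0j}R_n(z_j)^{-1}=-A_{nj}$, so it equals $-A_{nj}/(z-z_j)$. The Schlesinger equations express the compatibility of \eqref{lax} and \eqref{def}.
\end{proof}

\begin{theorem}\label{thm:nf}
Suppose that at some point of an isomonodromic family the weight and the degree $n$ are as in case (2) of Theorem \ref{thm:gap}. Then the $\mu+\nu-1$ functions $\tw_{1-\mu},\dots,\tw_{\nu-1}$ vanish at that point and have linearly independent differentials there. Formula \eqref{strip} holds in a neighbourhood, with $I_nh_n^*\tw_{-\mu}\tw_\nu\neq0$.
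\end{theorem}

\begin{proof}
Only the independence needs proof. The second column of \eqref{def} gives
\[
 \partial_jf^\bullet=-\frac{\Theta(z_j)+(\alpha(z_j)-\delta(z_j))f^\bullet-\gamma(z_j)(f^\bullet)^2}{W'(z_j)(z-z_j)} .
\]
At the given point $f^0=O(z^\nu)$ and $f^\infty=O(z^{-\mu})$. Expanding at $0$ and at $\infty$ we find
\[
 \partial_j\tw_k=\frac{\Theta(z_j)}{W'(z_j)}\,z_j^{-k-1},\qquad -\mu<k<\nu .
\]
The polynomial $z^{-\nu}\Theta$ has degree $d-\mu-\nu$. So $\Theta(z_j)\neq0$ for at least $\mu+\nu$ of the $d$ points $z_2,\dots,z_m$. The corresponding rows of the Jacobian are non-zero multiples of the rows of a Vandermonde matrix, and the rank is $\mu+\nu-1$.
\end{proof}

\begin{corollary}
Consider an isomonodromic family with exponents as in Corollary \ref{cor:sharp}.
\begin{enumerate}
\item The set where a given run of $g$ degrees is a gap is empty or a submanifold of codimension $g$.
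\item No $I_n$ vanishes identically, and the divisor of $I_n$ is reduced.
\item Along the hypersurface where $\{n+1\}$ is a gap, the matrices $A_{n+1,j}$ have poles of order at most two, and at least two of them have order exactly two.
\end{enumerate}
\end{corollary}

\begin{proof}
Near a point as in Theorem \ref{thm:nf} the integers $\mu$ and $\nu$ cannot increase. So the gap persists exactly where $\tw_{1-\mu}=\dots=\tw_{\nu-1}=0$, which proves (1). By (1), outside a set of codimension two every zero of $I_{n+1}$ comes from the gap $\{n+1\}$. There $I_{n+1}=I_nh_n^*\tw_0$ vanishes simply, which proves (2).

For (3) use case (1) of Theorem \ref{thm:gap} off the hypersurface, with $\eta=-1/\tw_0$. For $j\ge2$ the matrix $A_{n+1,j}=K_n(z_j)A_{nj}K_n(z_j)^{-1}$ is quadratic in $\eta$ with holomorphic coefficients. The coefficient of $\eta^2$ in its $(2,1)$-entry is $-\Theta(z_j)/(z_jW'(z_j))$, which is non-zero for at least two $j$. Finally $\sum_jA_{n+1,j}$ is constant.
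\end{proof}

\section{Non-archimedean Saddle Points and Gaussian Averages}

Let $\KK$ be a complete, algebraically closed, non-archimedean field of characteristic zero, and fix a non-resonant type $(W,V)$ over $\KK$. If the residue characteristic is an odd prime $p$, put $\varpi=|p|^{1/(p-1)}$ and normalise $|p|=1/p$. Then
\begin{equation}\label{fact}
 \varpi^N\le|N!|\le pN\varpi^N\qquad(N\ge1),
\end{equation}
and we put $C_N=(pN)^{\sqrt N}$. If the residue characteristic is zero, then $|N!|=1$ and we put $\varpi=C_N=1$. Only these two cases will occur.

For $W(\zeta)\ne0$ define $u_l(\zeta)$ by
\[
 \frac{2V}{W}(\zeta+x)=\sum_{l\ge1}u_l(\zeta)\,x^{l-1}.
\]

\begin{definition}
A \emph{saddle system} consists of $\zeta_i,\hbar_i\in\KK$ and real numbers $r_i>0$, for $1\le i\le d$, with the following properties. First,
\[
 W(\zeta_i)\ne0,\qquad|\zeta_i|=|\zeta_i-\zeta_j|=1\quad(i\ne j),\qquad0<|\hbar_i|\varpi<r_i^2<1 .
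\]
Second, for every $l$ the coefficient of $x^l$ in
\[
 g_i(x)=\Big(1+\frac{x}{\zeta_i}\Big)^{-1}\exp\Big(\frac{x^2}{2\hbar_i}+\sum_{l\ge1}u_l(\zeta_i)\frac{x^l}{l}\Big)
\]
has absolute value at most $r_i^{-l}$.
\end{definition}

Let $\cG_\hbar$ be the Gaussian functional, with $\cG_\hbar[x^{2s}]=(2s-1)!!\,\hbar^s$ and zero odd moments. Choose $r_i'$ with $|\hbar_i|\varpi<r_i'^2<r_i^2$. By \eqref{fact}, $\cG_{\hbar_i}$ extends continuously to the power series convergent on $|x|\le r_i'$. On this disc $|g_i-1|<1$. We may therefore define, for Laurent polynomials $f$,
\[
 \cL_i(f)=\cG_{\hbar_i}\big[g_i(x)f(\zeta_i+x)\big].
\]

\begin{lemma}\label{lem:basis}
The functionals $\cL_1,\dots,\cL_d$ form a basis of $\cM$.
\end{lemma}

\begin{proof}
With $z=\zeta_i+x$ and $y=zQf\,g_i$ we have $y'-xy/\hbar_i=g_i\cdot(z(Qf)'+2Vf)$. The functional $\cG_{\hbar_i}$ annihilates the left side, so $\cL_i$ satisfies \eqref{pearson}.

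Suppose that $\sum c_j\cL_j=0$, and let $e=\prod_{j\ne i}(z-\zeta_j)/(\zeta_i-\zeta_j)$. As $N\to\infty$, the polynomial $(1-(1-e)^N)^N$ tends uniformly to $1$ on the disc $|z-\zeta_i|\le r_i'$ and to $0$ on the other discs. Hence $c_i\cL_i(f)=0$ for every polynomial $f$. Letting $f(\zeta_i+x)$ approach $1/g_i$ gives $c_i=0$. Since $\dim\cM=d$, the lemma follows.
\end{proof}

Let $\Delta$ be the Vandermonde determinant in $k$ variables. Then
\[
 \cG_\hbar^{\otimes k}[\Delta^2]=k!\prod_{a<k}a!\,\hbar^a,
\]
and we write $\langle f\rangle_k=\cG_\hbar^{\otimes k}[f\Delta^2]/\cG_\hbar^{\otimes k}[\Delta^2]$. Formula \eqref{schur} below, for the average of a Schur polynomial, is well known \cite{DI}. What we need is its size.

\begin{lemma}\label{lem:schur}
Let $\lambda$ be a partition of $N\ge1$. Then $\langle s_\lambda\rangle_k$ is a polynomial in $k$ of degree at most $N$, which vanishes at $k=0$. For all $k\in\ZZ$ it satisfies
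$|\langle s_\lambda\rangle_k|\le C_N(|\hbar|\varpi)^{N/2}$.
\end{lemma}

\begin{proof}
Put $e^{\hbar t^2/2}=\sum E_jt^j$. The monic orthogonal polynomials $H_a$ of $\cG_\hbar$ satisfy $x^a=\sum_j\frac{a!}{(a-j)!}E_jH_{a-j}$. Write $s_\lambda\Delta=\det[x_b^{\lambda_a+k-a}]$ and $\Delta=\det[H_{k-a}(x_b)]$. Andr\'eief's identity then gives
\begin{equation}\label{schur}
 \langle s_\lambda\rangle_k=\det[E_{\lambda_a-a+b}]_{1\le a,b\le\ell(\lambda)}\prod_{(a,b)\in\lambda}(k+b-a).
\end{equation}
Both sides vanish when $0\le k<\ell(\lambda)$. Since $|E_j|\le(|\hbar|/\varpi)^{j/2}$, the determinant is at most $(|\hbar|/\varpi)^{N/2}$ in absolute value. The diagram of $\lambda$ is the union of at most $\sqrt N$ diagonal hooks. A hook of size $N'$ contributes a product of $N'$ consecutive integers, which is divisible by $N'!$. So by \eqref{fact} the product in \eqref{schur} is at most $C_N\varpi^N$.
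\end{proof}

\begin{proposition}\label{prop:exp}
Given a saddle system, put $\theta=\max_i(|\hbar_i|\varpi)^{1/2}/r_i<1$. There are polynomials $B_N(k)$ in $k=(k_1,\dots,k_d)$, for $N\ge1$, with
\[
 \deg B_N\le2N,\qquad B_N(0)=0,\qquad |B_N(k)|\le C_N^d\,\theta^N\quad(k\in\ZZ^d),
\]
such that for all $c\in\KK^d$ and all $n$
\begin{equation}\label{exp}
 I_n\Big[\sum_ic_i\cL_i\Big]=(-1)^{n(n-1)/2}\sum_{\substack{k\in\NN^d\\k_1+\dots+k_d=n}}T(k)B(k).
\end{equation}
Here $B=1+\sum_{N\ge1}B_N$ and
\[
 T(k)=\prod_i\Big(\zeta_i^{(1-n)k_i}\prod_{a<k_i}a!\,c_i\hbar_i^a\Big)\prod_{i<j}(\zeta_i-\zeta_j)^{2k_ik_j}.
\]
\end{proposition}

\begin{proof}
Heine's formula is $I_n[\cL]=(-1)^{n(n-1)/2}\,\cL^{\otimes n}\big(\Delta(y)^2\prod_ay_a^{1-n}\big)/n!$. Expand it multilinearly. Collect the terms in which $\cL_i$ acts on $k_i$ of the variables, and write these variables as $\zeta_i+x_{ia}$. We obtain \eqref{exp}, with $B(k)$ equal to the average, under the product of the $\langle\,\cdot\,\rangle_{k_i}$, of
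\[
 \Xi=\prod_{i,a}g_i(x_{ia})\Big(1+\frac{x_{ia}}{\zeta_i}\Big)^{1-n}\;
 \prod_{i<j}\prod_{a,b}\Big(1+\frac{x_{ia}-x_{jb}}{\zeta_i-\zeta_j}\Big)^2 .
\]

The series $\log\Xi$ can be written in the power sums of positive degree of the $d$ sets of variables, with coefficients affine in $k$. Hence the part of $\Xi$ of degree $N$ is
\[
 \sum_{|\lambda^1|+\dots+|\lambda^d|=N}\beta_{\lambda^1,\dots,\lambda^d}(k)\prod_is_{\lambda^i}(x_{i1},\dots,x_{ik_i}),
\]
where each $\beta$ is a polynomial of degree at most $N$.

Apart from the $g_i$, the factors of $\Xi$ have coefficients of absolute value at most $1$. So a monomial of degree $N_i$ in the $i$-th set of variables has a coefficient bounded by $\prod r_i^{-N_i}$. When all $k_i\ge N$, each $\beta(k)$ is an integer combination of such coefficients with $N_i=|\lambda^i|$, and so obeys the same bound. Newton's interpolation formula in the products $\prod\binom{k_i-N}{j_i}$ extends the bound to all $k\in\ZZ^d$.

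Let $B_N$ be the average of the part of degree $N$. Its stated properties follow from Lemma \ref{lem:schur}. Averaging term by term is justified by the continuity of the $\cG_{\hbar_i}$.
\end{proof}

We next take $\KK=\CC_p$. A function on $\ZZ_p$ is \emph{analytic of order $h$} if on each coset $\kappa_0+p^hx$, $x\in\ZZ_p$, it is a power series in $x$ whose coefficients tend to zero. These functions form a Banach algebra, with norm $\|\cdot\|_h$ equal to the largest absolute value of such a coefficient. By Strassmann's theorem \cite{Ro}, on each coset such a function vanishes identically or has finitely many zeros. Amice \cite{Am} showed that $\|\binom{\kappa}{j}\|_h=|\lfloor j/p^h\rfloor!|^{-1}$. So for a polynomial $P$, Newton's formula gives
\begin{equation}\label{amice}
 \|P\|_h\le\varpi^{-\deg P/p^h}\sup_{\kappa\in\ZZ}|P(\kappa)| .
\end{equation}

For a non-empty set $J\subset\{1,\dots,d\}$ and $i\in J$, put
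\begin{equation}\label{Lambda}
 \Lambda_{i,J}=\hbar_i\,\zeta_i^{-|J|}\prod_{j\in J\setminus\{i\}}(\zeta_i-\zeta_j)^2 .
\end{equation}
Suppose that the $|\hbar_i|$ are all equal. Then we can write $\Lambda_{i,J}=\Lambda\omega_i\tau_i$ for $i\in J$, where $\Lambda$ is independent of $i$, $\omega_i$ is a root of unity of order prime to $p$, and $|\tau_i-1|<1$.

\begin{proposition}\label{prop:int}
Consider a saddle system over $\CC_p$ with $|\hbar_1|=\dots=|\hbar_d|\le1$. Let $\cL=\sum_{i\in J}c_i\cL_i$ with all $c_i\ne0$, and let $n_0\in\NN$. There is an $h$ and, for each $J$-tuple $y$ of units, a function $S_y$ analytic of order $h$, such that
\begin{enumerate}
\item for $\kappa\in\NN$, $I_{n_0+|J|\kappa}[\cL]$ is a non-zero multiple of $S_y(\kappa)$ with $y=(\omega_i^\kappa)_{i\in J}$;
\item $S_y(0)=\pm I_{n_0}[\sum_{i\in J}y_ic_i\cL_i]$.
\end{enumerate}
In particular $\{n:I_n[\cL]=0\}$ is the union of a finite set and finitely many residue classes in $\NN$.
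\end{proposition}

\begin{proof}
Only those $k$ which are supported on $J$ contribute to \eqref{exp}. Put $n=n_0+|J|\kappa$ and $k_i=\kappa+l_i$ for $i\in J$, so that $l\in\ZZ^J$ and $\sum l_i=n_0$. For an integer $s$ with $\kappa+s\ge0$,
\[
 \prod_{a<\kappa+s}a!=\Pi_s(\kappa)\,(\kappa!)^s\prod_{a<\kappa}a!,
\]
where
\[
 \Pi_s(\kappa)=\prod_{j=1}^{s-1}(\kappa+1)\cdots(\kappa+j)\quad(s\ge0),\qquad
 \Pi_{s}(\kappa)=\prod_{j=1}^{|s|}\kappa(\kappa-1)\cdots(\kappa-j+1)\quad(s<0).
\]
The polynomial $\Pi_s$ has degree $s(s-1)/2$. It vanishes at the integers $\kappa\geq0$ with $\kappa+s<0$, so we may sum over all $l$ with $\sum l_i=n_0$.

The powers $(\kappa!)^{l_i}$ multiply to $(\kappa!)^{n_0}$, which does not depend on $l$. This cancellation is what makes interpolation possible. Collecting the remaining factors, we get
\[
 T(k)=T_0(\kappa)\,t_l\prod_{i\in J}(\omega_i\tau_i)^{\kappa l_i}\,\Pi_{l_i}(\kappa),
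\]
where $T_0(\kappa)\ne0$ is independent of $l$, and
\[
 t_l=\prod_{i\in J}c_i^{l_i}\hbar_i^{l_i(l_i-1)/2}\zeta_i^{(1-n_0)l_i}\prod_{i<j}(\zeta_i-\zeta_j)^{2l_il_j}.
\]
Define
\begin{equation}\label{Sy}
 S_y(\kappa)=\sum_{l}t_l\,B\big((\kappa+l_i)_{i\in J}\big)\prod_{i\in J}y_i^{l_i}\tau_i^{\kappa l_i}\,\Pi_{l_i}(\kappa),
\end{equation}
where the arguments of $B$ outside $J$ are zero. Properties (1) and (2) then follow from \eqref{exp}.

It remains to prove convergence in the norm $\|\cdot\|_h$. Choose $h\ge1$ so large that $\theta\varpi^{-2/p^h}<1$ and $|\tau_i^{p^h}-1|<\varpi$ for all $i\in J$. Then $\|\tau_i^{\pm\kappa}\|_h=1$. By \eqref{amice} and Proposition \ref{prop:exp}, the series for $B((\kappa+l_i)_i)$ converges in $\|\cdot\|_h$, and its norm is bounded independently of $l$. On $\ZZ$ we have
\[
 |\Pi_s|\le\prod_{j<|s|}|j!|\le|p|^{s^2/(2p)-O(|s|)}.
\]
So \eqref{amice} gives $\|\Pi_s\|_h\le|p|^{s^2/(4p)-O(|s|)}$. Finally $|t_l|\le\prod|c_i|^{l_i}$ grows at most exponentially in $l$. Hence the terms of \eqref{Sy} tend to zero in norm.

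For the last assertion take $0\le n_0<|J|$, and let $L$ be a common order of the $\omega_i$. On each residue class of $\kappa$ modulo $Lp^h$ the tuple $y$ in (1) is constant, and Strassmann's theorem applies.
\end{proof}

\section{Exceptional Degrees and the Skolem-Mahler-Lech Property}

We return to an arbitrary semi-classical type, regular or not. Its \emph{data} $\xi$ are the points $z_j$ and the coefficients of the partial fraction expansion of $2V/W$. The integer $d$ and the multiplicities of the $z_j$ in $W$ are kept fixed. Given further numbers $\rho_1',\dots,\rho_m'$, put
\begin{equation}\label{Phi}
 \Phi(z)=\frac{2V(z)}{W(z)}-\sum_{j=1}^m\frac{\rho_j'}{z-z_j}.
\end{equation}

\begin{definition}
Over any algebraically closed field, $(\xi,\rho')$ is \emph{simple} if the $z_j$ are distinct and the polynomial $W\Phi$ has degree $d$ and distinct roots $\zeta_1,\dots,\zeta_d$, none of which is a root of $W$. We then put $\hbar_i=-1/\Phi'(\zeta_i)$ and define $\Lambda_{i,J}$ by \eqref{Lambda}.
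\end{definition}

A bar will denote reduction from the integers of $\CC_p$ to $\Fb$. The first lemma produces saddle systems.

\begin{lemma}\label{lem:saddle}
Let $p>\max(5,d+1)$, and let the type be defined over $\CC_p$, with integral data $\xi$. Suppose that $(\bar\xi,\bar\rho^{1/p})$ is simple. Then there is a saddle system with $r_i=\varpi^{1/3}$, in which the $\zeta_i$ and $\hbar_i$ are units reducing to the corresponding quantities for $(\bar\xi,\bar\rho^{1/p})$.
\end{lemma}

\begin{proof}
Write $\bar\Phi$ for the function \eqref{Phi} of $(\bar\xi,\bar\rho^{1/p})$. Let $l=p$ or $l=2p$. The polynomial part of $2V/W$ has degree less than $p-1$, so it does not contribute to $u_l$. A pole of order $e$, with $2\le e\le d+1$, contributes a multiple of $\binom{-e}{l-1}=\pm l(l+1)\cdots(l+e-2)/(e-1)!$, which is divisible by $p$. Hence
\[
 \bar u_p=\sum_j\frac{\bar\rho_j}{(\zeta-\bar z_j)^p},\qquad
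 \bar u_{2p}=-\sum_j\frac{\bar\rho_j}{(\zeta-\bar z_j)^{2p}},
\]
and therefore
\begin{equation}\label{pcurv}
 \bar u_1^{\,p}-\bar u_p=\bar\Phi^p,\qquad\bar u_2^{\,p}-\bar u_{2p}=(\bar\Phi')^p .
\end{equation}
The polynomial $W^p(u_1^p-u_p)$ has integral coefficients and reduces to $(\bar W\bar\Phi)^p\neq0$. So each root of $\bar W\bar\Phi$ lifts to a point $\zeta_i$ with $u_p(\zeta_i)=u_1(\zeta_i)^p$. Fix $i$ and evaluate the $u_l$ at $\zeta_i$; they are integral. Choose $b$ with $b^p=u_{2p}$, and put $\hbar_i=-1/(u_2-b)$. By \eqref{pcurv} this is a unit with the required reduction.

The Artin-Hasse series $\AH(x)=\exp\sum_{j\ge0}x^{p^j}/p^j$ has coefficients in $\ZZ_p$ \cite{Ro}. So does its square root, as $p$ is odd. By the choice of $\zeta_i$, $b$ and $\hbar_i$,
\[
 g_i(x)=\Big(1+\frac x{\zeta_i}\Big)^{-1}\AH(u_1x)\,\AH(bx^2)^{1/2}\exp\sum_{l\notin\{1,2,p,2p\}}\frac{u_l'x^l}{l},\qquad|u_l'|\le1 .
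\]
Let $l$ occur in the last sum, and let $p^j$ be the exact power of $p$ dividing it. Then $l\ge3(1+j(p-1))$. This is clear for $j=0,1$, and for $j\ge2$ it follows from $p\ge7$. The inequality says that $|l|^{-1}r_i^l\le\varpi$. Since $\varpi^N\le|N!|$, the coefficient of $x^l$ in the exponential is at most $r_i^{-l}$. The other three factors have integral coefficients. Finally $|\hbar_i|\varpi=\varpi<r_i^2$.
\end{proof}

The second lemma is a variant of Lech's embedding argument \cite{Le}, in which the inverse of the Frobenius map imitates a given automorphism.

\begin{lemma}\label{lem:embed}
Let $\xi$ be a tuple of complex numbers, $\sigma$ a field automorphism of $\CC$, and $D$ a polynomial with integer coefficients such that $D(\xi,\sigma\xi)\ne0$. For infinitely many primes $p$ there is a field isomorphism $\CC\to\CC_p$ under which $\xi$ is integral and $D(\bar\xi,\bar\xi^{1/p})\neq0$.
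\end{lemma}

\begin{proof}
Choose a Galois number field $\Omega\subset\CC$ over which the ideal of relations of $\xi$ over $\overline\QQ$ is defined. Then $\Omega[\xi]$ is geometrically integral, so $\Omega[\xi]\otimes_\Omega\Omega[\sigma\xi]$ is a domain. By Noether normalisation, $\Omega[\xi]$ is integral over $\Omega[t]$ for some algebraically independent tuple $t$.

The element $D(\xi\otimes1,1\otimes\sigma\xi)$ is non-zero, because it maps to $D(\xi,\sigma\xi)$. It is integral over $\Omega[t\otimes1,1\otimes\sigma t]$. So it divides $P(t\otimes1,1\otimes\sigma t)$ for some non-zero polynomial $P$ over $\Omega$. Let $\mathfrak o$ be the ring of integers of $\Omega$ with a suitable rational integer inverted. We may assume that $t$ lies in $\mathfrak o[\xi]$, that $\xi$ is integral over $\mathfrak o[t]$, that $P$ is defined over $\mathfrak o$, and that the divisibility holds in $\mathfrak o[\xi]\otimes_{\mathfrak o}\mathfrak o[\sigma\xi]$.

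By Chebotarev's theorem, for infinitely many $p$ there is an embedding $\Omega\to\CC_p$ with $\overline{\sigma a}=\bar a^{1/p}$ for all $a\in\mathfrak o$. When $p$ is large, $\bar P(X^p,X)$ is a non-zero polynomial. So we may choose a point $y$ over $\Fb$ with $\bar P(y,y^{1/p})\ne0$. Send $t$ to algebraically independent integers of $\CC_p$ which reduce to $y$, and extend the embedding to an isomorphism $\CC\to\CC_p$. Then $\xi$ is integral.

The homomorphisms $b\mapsto\bar b$ on $\mathfrak o[\xi]$ and $\sigma b\mapsto\bar b^{1/p}$ on $\mathfrak o[\sigma\xi]$ agree on $\mathfrak o$. They therefore define a homomorphism on the tensor product. It sends $P(t\otimes1,1\otimes\sigma t)$ to $\bar P(y,y^{1/p})\neq0$, and so $D(\bar\xi,\bar\xi^{1/p})\neq0$.
\end{proof}

\begin{theorem}\label{thm:main}
Fix a semi-classical type over $\CC$. Suppose that $(\xi,\sigma\rho)$ is simple for some field automorphism $\sigma$ of $\CC$. Then for every weight $w$ of this type:
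\begin{enumerate}
\item $\cE(w)$ is the union of a finite set and finitely many residue classes in $\NN$;
\item $\cE(w)$ is finite, provided that no quotient $\Lambda_{i,J}/\Lambda_{j,J}$ with $i,j\in J$, $i\ne j$, is a root of unity, for any $J$.
\end{enumerate}
\end{theorem}

\begin{proof}
The type is non-resonant. Indeed, if $q_0\ne0$ then $(W\Phi)(0)=q_0(\rho_1-\sigma\rho_1)$, so $v_0/q_0=\rho_1$ is irrational. If $q_d\neq0$ then $q_d=1$ and the leading coefficient of $W\Phi$ is $v_d-\sigma v_d$, so $v_d$ is irrational. If $q_0$ or $q_d$ is zero, then $v_0$ or $v_d$ respectively is non-zero, and that condition holds trivially.

(1) Simplicity is the non-vanishing of a polynomial in $(\xi,\rho')$ with integer coefficients. By Lemmas \ref{lem:embed} and \ref{lem:saddle} we can identify $\CC$ with some $\CC_p$ so that there is a saddle system with $|\hbar_i|=1$. The identification does not change $\cE(w)$. Now apply Lemma \ref{lem:basis} and Proposition \ref{prop:int}.

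(2) Suppose that $\cE(w)$ is infinite. By (1) it contains a residue class $\mathcal P\subset\NN$, modulo $M$ say. Regard the $I_n$ as polynomials on $\cM$. By Hilbert's basis theorem there is an $n_1$ such that
\begin{equation}\label{noeth}
 \text{if $\cL\in\cM$ and $I_n[\cL]=0$ for all $n\in\mathcal P$ with $n\le n_1$, then $I_n[\cL]=0$ for all $n\in\mathcal P$.}
\end{equation}
We shall reach a contradiction at a new prime, chosen after $M$ and $n_1$.

For each non-empty $J$ the $\Lambda_{i,J}$ have distinct images in the $\QQ$-vector space $\CC^\times\otimes\QQ$. One of these images is a vertex of their convex hull. So $(\xi,\sigma\rho)$ has the following property: it is simple, and for each non-empty $J$ there is an $i\in J$ with
\begin{equation}\label{vertex}
 \prod_{j\in J\setminus\{i\}}\big(\Lambda_{j,J}/\Lambda_{i,J}\big)^{Ml_j}\ne1
 \qquad\text{whenever } l_j\in\NN,\ \ 0<\sum l_j\le n_1 .
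\end{equation}
Among simple pairs, failure of this property is a closed condition on the ordered roots $\zeta_i$, and ordering the roots is a finite morphism over $\ZZ$. The property therefore defines an open subscheme of affine space over $\ZZ$. So it is implied, in every characteristic, by an inequation $D\ne0$ which holds at $(\xi,\sigma\rho)$.

By Lemmas \ref{lem:embed} and \ref{lem:saddle}, identify $\CC$ with $\CC_p$ for some $p\nmid M$, so that there is a saddle system for which \eqref{vertex} holds in the residue field. Write the functional of $w$ as $\sum_{j\in J}c_j\cL_j$ with all $c_j\ne0$. Let $i\in J$ be as in \eqref{vertex}.

Let $n_0\in\mathcal P$ with $n_0\le n_1$, let $s\in\NN$, and let $L$ be a common order of the $\omega_j$, prime to $p$. There are non-negative multiples $\kappa$ of $M$ which are congruent to $Ms$ modulo $L$ and tend to $0$ in $\ZZ_p$. For these $\kappa$ we have $n_0+|J|\kappa\in\mathcal P$. So Proposition \ref{prop:int} and the continuity of $S_y$ give
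\[
 I_{n_0}\Big[\sum_{j\in J}\omega_j^{Ms}c_j\cL_j\Big]=0\qquad\text{for all } s\in\NN .
\]
The left side is a linear combination of the geometric progressions $s\mapsto\prod_j\omega_j^{Ml_js}$, where $l_j\geq0$ and $\sum l_j=n_0$. By \eqref{vertex}, the ratio $\omega_i^{Mn_0}$ arises only from the term with $l_i=n_0$. Its coefficient is $c_i^{n_0}I_{n_0}[\cL_i]$, and must vanish. By \eqref{noeth} it follows that $I_n[\cL_i]=0$ for all $n\in\mathcal P$.

On the other hand, by \eqref{exp}, $I_n[\cL_i]$ is a non-zero multiple of $B(k)$, where $k_i=n$ and the other $k_j$ are zero. This is a $p$-adically continuous function of $n$, equal to $1$ at $n=0$. Since $p\nmid M$, the class $\mathcal P$ contains integers arbitrarily close to $0$ in $\ZZ_p$. This is a contradiction.
\end{proof}

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:main}(2), the three determinants $I_n[w]$, $I_n[zw]$ and $I_n[z^{-1}w]$ are non-zero for all large $n$. Thus the bi-orthonormal polynomials exist, and their leading and constant coefficients are non-zero, for all large $n$.
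\end{corollary}

\begin{proof}
Multiplying $w$ by $z^{\pm1}$ changes $\rho_1$ by $\pm1$ and leaves $\Phi$ unchanged. The second statement follows from the expression of these coefficients as quotients of the three determinants \cite[\S2]{FW}.
\end{proof}

\begin{remark}
Take a regular type and let $\sigma$ be complex conjugation. Then $\Phi=2i\sum_j\operatorname{Im}\rho_j/(z-z_j)$. For fixed $z_j$, every polynomial of degree at most $d$ has the form $W\sum\eta_j/(z-z_j)$. So simplicity fails only on a proper algebraic subset of the space of imaginary parts. Each quotient $\Lambda_{i,J}/\Lambda_{j,J}$ is a non-constant rational function of the roots, since it vanishes when $\zeta_i$ meets $z_2$. Hence (2) applies to almost all imaginary parts, whatever the real parts.

Real exponents are reached by other automorphisms. For example let
\[
 w(z)=c_\pm\,|z-e^{i\vartheta}|^{2a}\,|z-e^{-i\vartheta}|^{2a},\qquad0<\vartheta<\pi,
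\]
where $a>-\frac12$ is irrational and $c_+,c_-$ are arbitrary constants on the two arcs, not both zero. Choose $\sigma$ with $\sigma a\ne a$. The roots are $\zeta=\pm1$, and the only quotient is $\tan^2(\vartheta/2)$ or its inverse. So $\cE(w)$ is finite for $\vartheta\ne\pi/2$. This includes the case $c_+/c_-<0$, where two Fisher-Hartwig representations compete. The restriction is needed: for $\vartheta=\pi/2$ and $c_+=-c_-$ the weight is odd, and every odd degree is exceptional.
\end{remark}

\begin{remark}
If every singular point, including $0$ and $\infty$, is irregular, one may take $\sigma$ to be the identity, and no arithmetic condition remains. For instance let $w=z^\rho e^{R(z)}$, where $R$ is a Laurent polynomial with poles at both $0$ and $\infty$. Then $\Phi=R'$, so conclusion (1) holds whenever the critical points of $R$ in $\CC^\times$ are simple. For $R=t(z+1/z)$ it holds for all $t\ne0$, all $\rho$ and all contours.
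\end{remark}

For generic exponents the bound of Corollary \ref{cor:sharp} on the length of one gap becomes a bound on the total number of exceptional degrees.

\begin{theorem}\label{thm:count}
Fix a regular type in which $\rho_1,\dots,\rho_m$ are algebraically independent over $\QQ(z_2,\dots,z_m)$. Then $|\cE(w)|\le m-2$ for every weight $w$ of this type. Every set of $m-2$ positive integers equals $\cE(w)$ for some such $w$.
\end{theorem}

\begin{proof}
The second statement follows from the first and Corollary \ref{cor:sharp}.

Let $\KK$ be the field of Hahn series in $t$ over $\CC$ with real exponents, with $|t^a|=e^{-a}$. It is complete and algebraically closed, of infinite transcendence degree over $\CC$. Choose positive numbers $\beta_1,\dots,\beta_m$, linearly independent over $\QQ$, of which $\beta_1$ is the largest. The $z_j$, the $\rho_j$ and the moments generate a finitely generated field. Embed it in $\KK$ so that the $z_j$ are fixed and $\rho_j\mapsto t^{-\beta_j}$.

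The polynomial $2V/\rho_1$ reduces to $Q$. So for each $j\geq2$ it has a root $\zeta_j$ reducing to $z_j$, and we index the saddle system by these $j$. From $u_1(\zeta_j)=0$ we get $|\zeta_j-z_j|=\varepsilon_j$, where $\varepsilon_j=|\rho_j/\rho_1|$. Hence $|u_l(\zeta_j)|=|\rho_j|\varepsilon_j^{-l}$ for $l\ge2$. Put $\hbar_j=-1/u_2(\zeta_j)$ and $r_j=\varepsilon_j|\rho_j|^{-1/3}$. Then
\[
 |u_l(\zeta_j)|\,r_j^l\le1\quad(l\ge3),\qquad|\hbar_j|=|\rho_j|/|\rho_1|^2<r_j^2<1 .
\]
So this is a saddle system. The numbers $\log|\hbar_j|=\beta_j-2\beta_1$ are linearly independent over $\QQ$.

Write the functional of $w$ as $\sum_{j\in J}c_j\cL_j$ with all $c_j\neq0$. In \eqref{exp} we now have $|B(k)|=1$ and $|T(k)|=\prod_j\prod_{a<k_j}|c_j\hbar_j^a|$. List the numbers $|c_j\hbar_j^a|$, for $j\in J$ and $a\in\NN$, in non-increasing order with multiplicity. If the $n$-th is strictly larger than the $(n+1)$-th, then \eqref{exp} has a unique term of largest absolute value, and $I_n\ne0$. Hence $|\cE(w)|\le\sum_x(\operatorname{mult}(x)-1)$, summed over the distinct values $x$ in the list.

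Take any finite set $X$ of such values. Form the bipartite graph on $J\sqcup X$ in which $j$ is joined to $x$ when $x=|c_j\hbar_j^a|$ for some $a$. A cycle would give a non-trivial multiplicative relation between the $|\hbar_j|$, so the graph is a forest. It therefore has at most $|J|+|X|-1$ edges. This says that $\sum_{x\in X}(\operatorname{mult}(x)-1)\le|J|-1\le m-2$.
\end{proof}

\begin{remark}
Rational exponents are fixed by every $\sigma$, but some can be treated at a prime dividing their denominators. Take a regular type with $\rho_j=b_j/p$, where $p\ge7$, the $b_j$ are integers and the $z_j$ are algebraic integers. Suppose that modulo a prime above $p$ the $z_j$ are distinct and $\sum b_j/(z-z_j)$ has $m-1$ distinct finite zeros. Then $p$ divides neither $b_1$ nor $\sum b_j$, so the type is non-resonant. Let the $\zeta_i$ be the roots of $V$, and put $\hbar_i=-1/u_2(\zeta_i)$ and $r_i=\varpi^{p/3}$. We have $|\hbar_i|=|p|$ and $|u_l|\le|p|^{-1}$, and so $|u_l/l|\,r_i^l\le\varpi$ for $l\ge3$. This is a saddle system, and Proposition \ref{prop:int} again gives conclusion (1) of Theorem \ref{thm:main}.
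\end{remark}

\begin{remark}\label{rem:open}
We expect that $\cE(w)$ is eventually periodic for every semi-classical weight, but we have not proved this. If $f$ is a power series with $f(0)=1$, then $(-1)^nI_n[f/z]$ is the coefficient of $z^n$ in $1/f$. So the general statement contains Rubel's problem for the Taylor coefficients of $\prod(1-z/z_j)^{-\rho_j}$ with arbitrary exponents, for which we know no general solution. The Legendre polynomials of \cite{KM,De} are the case of two factors with exponents $-\frac12$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Am} Y.~Amice, \emph{Interpolation $p$-adique}, Bull. Soc. Math. France \textbf{92} (1964), 117--180.

\bibitem{BDJ} J.~Baik, P.~Deift, and K.~Johansson, \emph{On the distribution of the length of the longest increasing subsequence of random permutations}, J. Amer. Math. Soc. \textbf{12} (1999), 1119--1178.

\bibitem{BBY} J.~P. Bell, S.~N. Burris, and K.~Yeats, \emph{On the set of zero coefficients of a function satisfying a linear differential equation}, arXiv:1105.6078.

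\bibitem{BCG} M.~Bertola, E.~Chavez-Heredia, and T.~Grava, \emph{The Stieltjes-Fekete problem and degenerate orthogonal polynomials}, arXiv:2206.06861.

\bibitem{BG} M.~Bertola and M.~Gekhtman, \emph{Biorthogonal Laurent polynomials, T\"oplitz determinants, minimal Toda orbits and isomonodromic tau functions}, Constr. Approx. \textbf{26} (2007), 383--430.

\bibitem{BDE} G.~Bonnet, F.~David, and B.~Eynard, \emph{Breakdown of universality in multi-cut matrix models}, J. Phys. A \textbf{33} (2000), 6739--6768.

\bibitem{DIK} P.~Deift, A.~Its, and I.~Krasovsky, \emph{Asymptotics of Toeplitz, Hankel, and Toeplitz+Hankel determinants with Fisher-Hartwig singularities}, Ann. of Math. \textbf{174} (2011), 1243--1299.

\bibitem{De} Z.~Deng, \emph{A proof of the common root conjecture for Legendre polynomials}, arXiv:2609.22330.

\bibitem{DI} P.~Di~Francesco and C.~Itzykson, \emph{A generating function for fatgraphs}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{59} (1993), 117--139.

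\bibitem{FW} P.~J. Forrester and N.~S. Witte, \emph{Bi-orthogonal polynomials on the unit circle, regular semi-classical weights and integrable systems}, Constr. Approx. \textbf{24} (2006), 201--237.

\bibitem{Go} R.~R. Gontsov, \emph{On movable singularities of Garnier systems}, arXiv:0907.1834.

\bibitem{GH} M.~H. Gutknecht and M.~Hochbruck, \emph{Look-ahead Levinson- and Schur-type recurrences in the Pad\'e table}, Electron. Trans. Numer. Anal. \textbf{2} (1994), 104--129.

\bibitem{He} V.~Heu, \emph{Stability of rank 2 vector bundles along isomonodromic deformations}, Math. Ann. \textbf{344} (2009), 463--490.

\bibitem{KM} B.~Kadets and D.~Mangoubi, \emph{Root sharing and $2$-adic interpolation for Legendre polynomials}, arXiv:2611.09312.

\bibitem{Le} C.~Lech, \emph{A note on recurring series}, Ark. Mat. \textbf{2} (1953), 417--421.

\bibitem{Ro} A.~M. Robert, \emph{A course in $p$-adic analysis}, Graduate Texts in Mathematics, vol. 198, Springer, New York, 2000.

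\bibitem{TV} V.~Tarasov and A.~Varchenko, \emph{Eigenvectors and eigenvalues of $p$-curvature operators for KZ-type differential connections}, arXiv:2609.25269.

\bibitem{Wi} N.~S. Witte, \emph{Biorthogonal systems on the unit circle, regular semiclassical weights, and the discrete Garnier equations}, Int. Math. Res. Not. IMRN (2009).

\bibitem{Za} U.~Zannier, \emph{Hyperelliptic continued fractions and generalized Jacobians}, Amer. J. Math. \textbf{141} (2019), 1--40.

\end{thebibliography}

\end{document}
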